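\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\FZ}{\mathfrak Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\HSpin}{\mathrm{HSpin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\std}{\mathrm{std}}
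\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hG}{\hat G}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bn}{\mathbf n}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\newcommand{\back}{\backslash}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Duals of strongly tempered spherical varieties]{Relative trace formula comparisons for the duals of strongly tempered spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; 11F72}
\keywords{relative Langlands duality, smooth transfer, fundamental lemma}

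\begin{abstract}
Mao, Wan and Zhang conjectured that the relative trace formula of the theta period dual to a strongly tempered spherical variety can be compared with a Kuznetsov formula. For six models whose dual side has rank one, they proved $p$-adic smooth transfer and the fundamental lemma for the unit element. We prove smooth transfer over every local field of characteristic not $2$, archimedean fields included, and the fundamental lemma for the whole spherical Hecke algebra in every residue characteristic. We do this for all eight split models in the table of Wan and Zhang, which adds two comparisons of higher rank. For the six models of rank one we also show that the transfer commutes with the Bernstein center, or with the center of the enveloping algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The conjectural comparison}
Let $k$ be a global field with adele ring $\BA$ and let $F$ be a local field, both of characteristic different from $2$. We fix a nontrivial character $\psi$ of $\BA/k$ or of $F$, use self-dual additive measures, and write $[A]=A(k)\back A(\BA)$ for an algebraic group $A$.

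Under the duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{BSV}, a strongly tempered spherical variety, given by a quadruple $(G,H_0,0,\iota)$, corresponds to a symplectic representation $(\hat\rho,V)$ of $\hG$. Let $\Omega$ be the Weil representation of $\hG$ on $\CS(Y)$, where $Y\subset V$ is a Lagrangian, and let $\Theta^\varphi$ be the theta series of $\varphi\in\CS(Y(\BA))$. Let $\CP$ be the degenerate Whittaker period of the nilpotent orbit dual to $\iota$. Mao, Wan and Zhang \cite[Conjecture 1.9]{MWZ} predict that
$$I(f,\varphi)=\CP\Big(\int_{[\hG]}K_f(g,\cdot)\Theta^\varphi(g)\,dg\Big)=\CP(\Theta^{f\ast\varphi}),\qquad f\ast\varphi=\int f(g^{-1})\Omega(g)\varphi\,dg,$$
can be compared with the Kuznetsov formula of the group $H'$ dual to $H_0$:
$$J(f')=\int_{[N']}\int_{[N']}K_{f'}(n_1,n_2)\,\xi'(n_1^{-1}n_2)\,dn_1\,dn_2.$$
Here $K_f$ and $K_{f'}$ are the automorphic kernels, and $\xi'$ is a generic character of a maximal unipotent subgroup $N'$ of $H'$.

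We study this comparison for the split models in \cite[Table 1]{WZ}. They are listed in Table \ref{tab}. The first six are those of \cite{MWZ}, with the same numbering.

\begin{table}[h]
\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
No. & model in \cite{WZ} & $\hG$ & $\hat\rho$ & $H'$\\ \hline
1 & $\GL_6$ & $\SL_6$ & $\wedge^3$ & $\SL_2$\\ \hline
2 & $\GSO_8\times\GL_2$ & $(\Spin_8\times\SL_2)/\mu_2$ & $\HSpin_8\otimes\std_2$ & $\SL_2$\\ \hline
3 & $\GSO_{12}$ & $\Spin_{12}$ & $\HSpin_{12}$ & $\SL_2$\\ \hline
4 & $E_7$ & $E_{7,sc}$ & $\omega_7$ & $\SL_2$\\ \hline
5 & $\GSp_{10}$ & $\Spin_{11}$ & $\Spin_{11}$ & $\SL_2$\\ \hline
6 & $\GSp_6\times\GL_2$ & $(\Spin_7\times\SL_2)/\mu_2$ & $\Spin_7\otimes\std_2$ & $\SL_2$\\ \hline
7 & $\GL_4\times\GL_2$ & $S(\GL_4\times\GL_2)$ & $(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$ & $S(\GL_2\times\GL_2)$\\ \hline
8 & $\GSp_6\times\GSp_4$ & $(\Spin_7\times\Spin_5)/\mu_2$ & $\Spin_7\otimes\Spin_5$ & $(\SL_2\times\Spin_5)/\mu_2$\\ \hline
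\end{tabular}
\medskip
\caption{}\label{tab}
\end{table}

The letter $S$ means that the product of the determinants, or of the similitudes, is $1$. With $\SL_2=\Spin_3$, the group $(\Spin_a\times\Spin_b)/\mu_2$ is $S(\GSpin_a\times\GSpin_b)$ modulo its connected center, which acts trivially on $V$.

From now on $G$ and $H_0$ denote the complex dual groups of $\hG$ and $H'$. For Models 1--6 the homomorphism $\iota:H_0\times\SL_2\to G$ is that of \cite[\S2]{MWZ}. For Models 7 and 8 it is trivial on $\SL_2$, and on $H_0=(\GL_2\times\GL_2)/\GL_1$ or $(\SL_2\times\Sp_4)/\mu_2$ it is $(s,s')\mapsto(s\oplus s',s')$.

If $F$ is non-archimedean with $q$ elements in the residue field, we get a homomorphism of spherical Hecke algebras $\iota^*:\CH(\hG)\to\CH(H')$. The Satake transform of $\iota^*f$ at $s$ is that of $f$ at $\iota(s,\diag(q^{1/2},q^{-1/2}))$.

\subsection{The main results}
Since $I(f,\varphi)$ depends only on $f\ast\varphi$, we put $I(\varphi)=\CP(\Theta^\varphi)$ and call $\varphi\in\CS(Y)$ a \emph{test vector}. In Models 5 and 6 the period $\CP$ involves a second Schwartz function, on a space $Y'$. A test vector is then an element of $\CS(Y)\otimes\CS(Y')$, with $\hG$ acting on the first factor. In all cases $\varphi_0$ is the characteristic function of the integral points. Matching is defined in Definitions \ref{def14}, \ref{def56} and \ref{def78}. It always includes the singular orbits.

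\begin{thm}\label{main}
The following hold for every model in Table \ref{tab}.
\begin{enumerate}
\item (Smooth transfer) Over $F$, every test vector matches some $f'\in\CS(H'(F))$, and every $f'\in\CS(H'(F))$ matches some test vector.
\item (Fundamental lemma) Let $F$ be non-archimedean, of any residue characteristic, and let $\psi$ be unramified. Then $f\ast\varphi_0$ matches $\iota^*f$ for every $f\in\CH(\hG)$.
\item If $\varphi=\otimes\varphi_v$ and $f'=\otimes f'_v$ match at every place of $k$, then $I(\varphi)=J(f')$.
\end{enumerate}
\end{thm}

Let $\FZ(\cdot)$ be the Bernstein center if $F$ is non-archimedean, and the center of the enveloping algebra otherwise. In Models 1--6 the cocharacter $\eta(t)=\iota(1,\diag(t,t^{-1}))$ has a centralizer of type $A_1^3$. Let $P=MU$ be a parabolic subgroup of $\hG$ with $M$ dual to this centralizer, and regard $\eta$ as a character of $M$. An irreducible representation $\sigma$ of $\GL_2(F)$ gives a representation $\sigma^{\otimes3}$ of $M(F)$ (see \S\ref{sec res}).

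\begin{thm}\label{center}
For Models 1--6 there is an algebra homomorphism $z\mapsto z'$ from $\FZ(\hG)$ to $\FZ(\SL_2)$ with the following properties.
\begin{enumerate}
\item If $\varphi$ matches $f'$, then $z\varphi$ matches $z'f'$.
\item For archimedean $F$, it is dual to the map $\lambda\mapsto d\iota(\lambda,\diag(\frac12,-\frac12))$ on infinitesimal characters.
\item For non-archimedean $F$, let $\sigma$ be a supercuspidal or an irreducible principal series representation of $\GL_2(F)$, and let $\sigma_0$ be a constituent of $\sigma|_{\SL_2(F)}$. Then $z\mapsto z'(\sigma_0)$ is the character by which $\FZ(\hG)$ acts on some irreducible subquotient of $\mathrm{Ind}_P^{\hG}(\sigma^{\otimes3}\otimes|\eta|^{-1/2})$.
\end{enumerate}
\end{thm}

\begin{rmk}
For Models 1--6, Theorem \ref{main} settles Conjectures 4.2 and 5.3 of \cite{MWZ} at all places, with the following conventions. At archimedean places we allow finite sums of the data $(f,\varphi)$ or $(f,\varphi,\varphi')$; by \cite{DM} these give all test vectors. We do not divide by the central element acting as $-1$ on $V$, because it interchanges the orbital integrals at $a$ and $-a$. For the normalization in Models 5 and 6, see Remark \ref{rmk56}.
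\end{rmk}

This paper concerns the geometric sides only. We do not develop the spectral expansion of $I$, and we do not treat the two unitary models of \cite{WZ}.

\subsection{Earlier work and the method}
The trace formula for Models 1, 3 and 4 and its unit fundamental lemma are due to Mao and Rallis \cite{MR}. Mao, Wan and Zhang \cite[Theorems 4.3 and 5.4]{MWZ} proved non-archimedean smooth transfer and the unit fundamental lemma for Models 1--6, the latter in odd residue characteristic for Models 5 and 6. For classical dual pairs, to which Model 2 belongs, Mao and Rallis \cite{MR2} derived fundamental lemmas for Hecke algebras from Howe duality. Other cases of the conjectures of \cite{MWZ} are studied in \cite{GW} and \cite{MW}. We know of no earlier work on the comparison for Models 7 and 8.

All our proofs use one map $\Lambda_0$ from $\Omega$ onto the space of Kuznetsov orbital integrals of $\SL_2$. It is obtained by passing to the Weil representation of $M$ attached to $F^2\otimes F^2\otimes F^2$, which underlies Shimizu's lifting \cite{Sh}. Reduction to a Levi subgroup goes back to Jacquet and Rallis \cite{JR} and was made systematic by Wan \cite{W}.

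For Models 1--6 we pass from $\Lambda_0$ to the orbital integrals by the root exchange of Ginzburg, Rallis and Soudry \cite{GRS}; see also \cite{GGS}. For Models 7 and 8 we embed $\hG$ in a group of type $A_5$ or $D_6$, in such a way that $\Lambda_0$ becomes a Whittaker functional for $\hG$. The fundamental lemma then reduces to the branching laws from $\GL_4$ to $\GL_2\times\GL_2$ and from $\Sp_6$ to $\SL_2\times\Sp_4$. The second law is due to Lepowsky \cite{Le} and, in the form we need, to Wallach and Yacobi \cite{WY}.

\subsection{Organization of the paper}
Section 2 describes the Weil representation and its restriction to $M$. Section 3 studies $\Lambda_0$. Sections 4, 5 and 6 prove the theorems for Models 1--4, Models 5--6 and Models 7--8 respectively.

\section{The Weil representation for the models in Table \ref{tab}}

\subsection{Standard facts}
In the archimedean case, representations are smooth Fr\'echet representations of moderate growth. In the non-archimedean case $\CO$ is the ring of integers and $\varpi$ is a uniformizer. In unramified statements $\psi$ has conductor $\CO$ and groups of integral points have volume $1$. We put $h^\vee(g)=h(g^{-1})$. We use four facts, the first two of which are trivial for non-archimedean $F$.

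\begin{itemize}
\item[(F1)] Every vector of a representation $\pi$ is a finite sum of vectors $\pi(h)v$, with $h$ smooth and compactly supported \cite{DM}.
\item[(F2)] Schwartz functions extend from closed subvarieties, extend by zero from open ones, and decompose along finite Zariski open covers. A surjection $E\to E'$ of Fr\'echet spaces induces a surjection $\CS(X,E)\to\CS(X,E')$. The Schwartz induction of a representation $E$ to a group $A$ is both the space of Schwartz sections and the image of $\CS(A,E)$ under averaging \cite{AG,dC}.
\item[(F3)] For a split group $A$ and a cocharacter $\theta$, let $\tau_\theta$ be the representation of the dual group with highest weight $\theta$, or $0$ if $\theta$ is not dominant. Let $h_\tau\in\CH(A)$ have Satake transform $\tr\tau$, and put $h_\theta=h_{\tau_\theta}$. Let $\lambda$ be a linear map on a smooth representation $\pi$ which transforms under the maximal unipotent subgroup by a character of conductor $\CO$ on each simple root subgroup. Then for spherical $v$,
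$$\lambda(\pi(\varpi^\theta)v)=\delta_A^{1/2}(\varpi^\theta)\,\lambda(\pi(h_\theta)v),$$
where $\delta_A$ is the modulus character of the Borel subgroup. This is the Casselman--Shalika formula \cite{CS} in the form of \cite{FGKV}.
\item[(F4)] The Bernstein center of $A$ is the algebra of endomorphisms of $C_c^\infty(A(F))$ commuting with left and right translations. It maps onto $\CH(A)$, and it acts on normalized Jacquet modules through the Harish-Chandra homomorphism \cite{Be}.
\end{itemize}

\subsection{Models 1--4}\label{sec weil}
Let $\hG$ be the group of one of these models, or $\SL_6/\mu_3$. Fix a split maximal torus $T$, a Chevalley basis, and an integral weight basis of $V$. Choosing one weight from each pair $\pm\lambda$ gives a Schr\"odinger model. These models are related by partial Fourier transforms. Such transforms preserve $\varphi_0$, the theta functional, and the action
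\begin{equation}\label{torus}
\varphi\mapsto|\det(t|_Y)|^{-1/2}\varphi(t^{-1}\,\cdot),\qquad t\in T(F).
\end{equation}

The metaplectic extension splits over the simply connected cover of $\hG$ \cite[\S2]{MWZ}, and the splitting is unique. For a root $\alpha$, the weights with $\pair{\lambda,\alpha^\vee}=1$ occur in pairs $\{\lambda,\alpha-\lambda\}$. So one of the polarizations is stable under the $\SL_2$ of $\alpha$, and this perfect group acts in that model by linear substitutions. In particular the coroots act by \eqref{torus}. We may therefore normalize $\Omega$ on $\hG(F)$ by letting all of $T(F)$ act by \eqref{torus}. The same models show that $\varphi_0$ is fixed by $\hG(\CO)$ in every residue characteristic.

We recall the model of \cite{MR} and \cite[\S\S4.1, 5.1]{MWZ}. There is a parabolic subgroup $Q=LN$ and an isomorphism $\bn:\CJ\to N$, where $\CJ$ is a Jordan algebra of degree $3$ with norm $N_\CJ$. We have $Y=F\oplus\CJ$ and
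\begin{equation}\label{Naction}
\begin{split}
\Omega(\bn(X))\varphi(a,A)&=\psi\Big(\frac{N_\CJ(A)-N_\CJ(A+aX)}{a}\Big)\varphi(a,A+aX),\\
\Omega(l)\varphi(a,A)&=\varphi(a,l^{-1}A)\qquad(l\in L\text{ unipotent}).
\end{split}
\end{equation}
At $a=0$ the fraction means $-dN_A(X)$, where $dN_A$ is the differential of $N_\CJ$ at $A$.

The identity of $\CJ$ is $1=X_{\beta_1}+X_{\beta_2}+X_{\beta_3}$ for three orthogonal roots $\beta_i$, and $\tr$ is the sum of the corresponding coordinates $x_1,x_2,x_3$. For each other root $\gamma$ of $N$ there is an ordering $(i,j,l)$ of $\{1,2,3\}$ such that $\gamma$ pairs to $1,1,0$ with $\beta_i^\vee,\beta_j^\vee,\beta_l^\vee$. Then $\beta_i-\gamma$ is a root of $L$, and $\gamma^*=\beta_i+\beta_j-\gamma$ is a root of $N$. The norm is semi-invariant under $L$ of weight $\beta=\beta_1+\beta_2+\beta_3$. Its monomials involving the $x_i$ are $x_1x_2x_3$ and the $\pm x_lA_\gamma A_{\gamma^*}$. The weights of $Y$ are $-\beta/2$ and the $\gamma-\beta/2$, for all roots $\gamma$ of $N$.

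Choose a cocharacter $\mu$ which is generic among those orthogonal to all $\beta_i$. The only roots in the span of the $\beta_i$ are the $\pm\beta_i$. So $\mu$ defines a parabolic subgroup $P=MU$ with $M$ of type $A_1^3$. It also gives decompositions by sign,
$$\CJ=\CJ_+\oplus F^3\oplus\CJ_-,\qquad V=V_{>0}\oplus V_0\oplus V_{<0}.$$
We put $d=\dim\CJ_-$, so that $\dim\CJ=2d+3$. The roots of $\CJ_-$ take distinct values on $\mu$. Otherwise the difference of two of them would be some $(\beta_i-\beta_j)/2$, which has square length $1$ and is not in the root lattice.

\subsection{Models 5 and 6}\label{sec emb}
Put $r=5$ or $3$. The inclusion $\Spin_{2r+1}\subset\Spin_{2r+2}$ embeds $\hG$ in the group of Model 3 or Model 2, and $\Omega$ is obtained by restriction. Write $e_1,\dots,e_r,e_*$ for the basis of $F^{r+1}$, and put $E=\pair{e_2,\dots,e_r}$. Then $\CJ=\wedge^2F^6$ or $\wedge^2F^4\oplus F$. We have $1=e_1\wedge e_*+1_E$, where $1_E=e_2\wedge e_5+e_3\wedge e_4$ or $(e_2\wedge e_3,1)$.

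Let $\CJ^\circ=\wedge^2F^5$ or $\wedge^2F^3\oplus F$, and write
$$A=A^\circ+(xe_1+A')\wedge e_*,\qquad A^\circ\in\CJ^\circ,\ x\in F,\ A'\in E.$$
The group $\hG$ contains $\bn(\CJ^\circ)$ and the following elements.
\begin{itemize}
\item For $t\in F^r$, the element $b(t)=l(t)\bn(t\wedge e_*)$. Here $l(t)\in L$ fixes $F^r$ and sends $e_*$ to $e_*\pm t$, with a sign that plays no role. The two factors commute.
\item For $y\in E^*$, the element $l'(y)\in L$ which fixes $e_1,e_*$ and sends $v\in E$ to $v+y(v)e_1$.
\end{itemize}
For $t\in E$, both $l(t)$ and $l'(y)$ preserve $A'$ and $N_\CJ(A)$, and
\begin{equation}\label{traces}
\tr(l'(y)A)=\tr A+y(A'),\qquad \tr(l(t)A)=\tr A\pm\tr(A'\wedge t).
\end{equation}

We take $\mu$ with $\mu_2\gg\mu_3\gg\mu_1>0$ if $r=5$, and with $\mu_2\gg\mu_1>0$ if $r=3$. Replacing $\mu_1$ and $\mu_*=-\mu_1$ by $0$ changes no sign on $V$ and gives a cocharacter of $\hG$. In these two models $P=MU$ denotes the parabolic subgroup of $\hG$ that it defines. The simple roots of $M$ are the restrictions of the $\beta_i$.

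\subsection{Restriction to the Levi subgroup}\label{sec res}
The three groups $\SL_2$ of the $\beta_i$ identify $V_0$ with $F^2\otimes F^2\otimes F^2$. Let $\omega$ be the corresponding Weil representation, normalized by \eqref{torus}, of
$$\bM=\{(g_1,g_2,g_3)\in\GL_2(F)^3:\ \det(g_1g_2g_3)=1\}.$$
Let $\bar M$ be the image of $\bM$ in $\Sp(V_0)$.

Let $P^+$ be the stabilizer of $V_{>0}$ in the group of \S\ref{sec weil}. It is a parabolic subgroup, it contains $P$, and it acts on $V_0=V_{>0}^\perp/V_{>0}$. Its root subgroups other than those of $\pm\beta_i$ act trivially there, since they change the weight of $\mu$. So we have a homomorphism $p\mapsto\bar p$ from $P^+(F)$ to $\bar M$.

In each of Models 1--6, the values of cocharacters on $(\beta_1,\beta_2,\beta_3)$ are all the integer triples with even sum. Hence $M(F)\to\bar M$ is onto. The representation $\sigma^{\otimes 3}$ of the introduction is a pullback along this map.

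Put $\chi(p)=|\det(p|_{V_{>0}})|^{1/2}$. Define a surjection $\Res:\CS(Y)\to\CS(\Mat_2(F))$ by
\begin{equation}\label{res}
\Res\varphi\begin{pmatrix}x_2&b\\a&x_3\end{pmatrix}=\int_F\int_{\CJ_+}\varphi\big(a,(x_1,x_2,x_3)+B\big)\psi(-x_1b)\,dB\,dx_1.
\end{equation}
Let $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Let $g\mapsto g^\dagger$ be the anti-involution of $\Mat_2$ that interchanges the diagonal entries.

\begin{lem}\label{equiv}
We have $\Res\circ\,\Omega(p)=\chi(p)\,\omega(\bar p)\circ\Res$ for $p\in P^+(F)$, where $\omega$ is realized on $\CS(\Mat_2(F))$ so that
\begin{equation}\label{omega}
\begin{split}
\omega(n(x),1,1)\Phi(m)&=\psi(-x\det m)\Phi(m),\\
\omega(\diag(x,y),g_2,g_3)\Phi(m)&=|x/y|\,\Phi(x\,g_2^\dagger mg_3).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The map $\Res$ is invariant under the subgroup $V_{>0}$ of the Heisenberg group, and it is equivariant for the Heisenberg group of $V_0$. It is thus evaluation at $0$ in the mixed model attached to $V_{>0}$. So the first identity holds up to a character of $P^+(F)$. This character is trivial on root subgroups, and it is trivial on $T(F)$ by \eqref{torus} and \eqref{res}.

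For $B\in\CJ_+$ we have $N_\CJ((x_1,x_2,x_3)+B)=x_1x_2x_3$. It follows from \eqref{Naction} that the elements $\bn(xX_{\beta_i})$ send $\Phi=\Res\varphi$ to $\psi(-x\det m)\Phi(m)$, $\Phi(n(x)m)$ and $\Phi(mn(x))$ for $i=1,2,3$. The last two groups $\SL_2$ preserve the polarization, so they act linearly. A linear action of $\SL_2$ is determined by its restriction to a Borel subgroup. Together with \eqref{torus} this gives \eqref{omega}.
\end{proof}

Let $\eta$ be the sum of the roots of $U$ minus the sum of the weights of $V_{>0}$. Then $\chi\delta_P^{-1/2}=|\eta|^{-1/2}$ on $M(F)$, where $\delta_P$ is the modulus character of $P$. The next lemma shows that this agrees with the notation of the introduction.

\begin{lem}\label{eta}
In Models 1--6, up to conjugacy, $\iota(1,\diag(t,t^{-1}))=\eta(t)$ and $\iota(H_0)$ is the principal $\PGL_2$ of the Levi subgroup dual to $M$.
\end{lem}

\begin{proof}
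Consider Models 1--4, and let $\gamma$ run over the roots of $\CJ_+$. The roots of $U$ are the $\gamma$, the $-\gamma^*$, and the $\mu$-positive roots of $L$. The weights of $V_{>0}$ are the $\gamma-\beta/2$ and the $\beta/2-\gamma^*$. So $\eta$ is the sum of the $\mu$-positive roots of $L$. It is the cocharacter of the nilpotent orbit $[3,3]$, $[4,4]$, $[6,6]$ or $E_6$ of $G$.\footnote{In type $D$ the two spin nodes are labelled so that the half-spin representation contains the triple tensor product of the Levi subgroup of the model.}

In Models 5 and 6 we start from the values $(1,5,3,-3,-5,-1)$ and $(1,3,-3,-1)$ just found. We remove the root $e_1-e_*$, restrict to the torus of $\hG$, and subtract the positive weights of $\mathfrak{so}_{2r+2}/\mathfrak{so}_{2r+1}$. The results are $(0,4,2,-2,-4)$ and $(0,2,-2)$, the cocharacters of $[5,5]$ and $[3,3]$.

These are the six orbits defined in \cite[\S2]{MWZ}. Each cocharacter has a centralizer of type $A_1^3$, in which $H_0$ is the diagonal subgroup. This centralizer contains the dual of $M$, and so equals it.
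\end{proof}

\section{The relative trace formula on $\SL_2$}

Call $m\in\GL_2(F)$ \emph{relevant} if it is antidiagonal or scalar. For a Schwartz function $f'$ on $\SL_2(F)m$ we put, in these two cases respectively,
$$J(m,f')=\int_{F^2}f'(n(x)mn(y))\psi(x+y)\,dx\,dy,\qquad J(m,f')=\int_Ff'(mn(x))\psi(x)\,dx.$$
For $f'$ on $\SL_2(F)$ or $\GL_2(F)$, let $[f']$ be the function $m\mapsto J(m,f')$ on relevant elements. Let $\CK$ and $\wt\CK$ be the two spaces of such functions, with the quotient topology.

On $\SL_2$ we denote the relevant elements $\left(\begin{smallmatrix}0&-a^{-1}\\a&0\end{smallmatrix}\right)$ and $\pm1$ by $a$ and $\pm$. The global Kuznetsov formula is $J(f')=\sum_m\prod_vJ(m,f'_v)$, summed over relevant $m\in\SL_2(k)$.

Define
$$\Lambda_0:\CS(Y)\to\CK,\qquad\Lambda_0(\varphi)=[\Res\varphi|_{\SL_2(F)}].$$
It is onto by (F2). Let $U_0$ be the maximal unipotent subgroup of the group of \S\ref{sec weil} generated by the $\beta_i$ and the $\mu$-positive roots. Let $\xi$ be the character of $U_0(F)$ which is $\psi(x)$ on each $\bn(xX_{\beta_i})$ and trivial on the other root subgroups. Lemma \ref{equiv} gives
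\begin{equation}\label{whit}
\Lambda_0\circ\Omega(u)=\xi(u)^{-1}\Lambda_0,\qquad u\in U_0(F).
\end{equation}
Substituting $x_2=ax$, $x_3=ay$ and $b=(x_2x_3-1)/a$ in \eqref{res}, and using Fourier inversion for the singular terms, we get
\begin{equation}\label{L0}
\begin{split}
\Lambda_0(\varphi)(a)&=|a|^{-2}\int_{F^3\oplus\CJ_+}\varphi(a,A)\,\psi\Big(\frac{\tr A-N_\CJ(A)}a\Big)dA,\\
\Lambda_0(\varphi)(\pm)&=\int_{\CJ_+}\varphi(0,\pm1+B)\,dB.
\end{split}
\end{equation}

An element of $\CK$ is determined by its restriction to $F^\times$. For non-archimedean $F$ this follows from the germ expansion \cite[Proposition 3.3]{MWZ}. For archimedean $F$ it follows from stationary phase in \eqref{L0} as $a\to0$. Indeed the partial derivatives of $x_1+x_2+x_3-x_1x_2x_3$ generate the ideal of the two points $\pm1$, and the critical values $\pm2$ are distinct.

The algebra $\FZ(\SL_2)$ acts on $\CK$ by $z'[f']=[z'f']$. In the non-archimedean case this is well defined because, by the Bruhat decomposition, $\CK$ is the space of twisted $N'\times N'$-coinvariants. In the archimedean case $z'$ acts on the restriction to $F^\times$ by a differential operator, its radial part.

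\begin{prop}\label{unram}
Let $\Phi_0$ be the characteristic function of $\Mat_2(\CO)$.
\begin{enumerate}
\item Let $t_i=\varpi^{\theta_i}$ with $\theta_i\in\BZ^2$ for $i=1,2,3$, and write $t_1=\diag(x,y)$. Put $\Phi_t(m)=|x/y|\Phi_0(x\,t_2^\dagger mt_3)$ if $|\det(mt_1t_2t_3)|=1$, and $\Phi_t(m)=0$ otherwise. Then in $\wt\CK$
$$[\Phi_t]=\delta_{\GL_2}^{1/2}(t_1t_2t_3)\,[h^\vee_{\tau_{\theta_1}\otimes\tau_{\theta_2}\otimes\tau_{\theta_3}}].$$
\item In Models 1--6 we have $\Lambda_0(f\ast\varphi_0)=[\iota^*f]$ for all $f\in\CH(\hG)$.
\end{enumerate}
\end{prop}

\begin{proof}
The characteristic function of the integral matrices whose determinant has valuation $c$ is $q^{c/2}h_{(c,0)}$. Hence $\Phi_t=\delta_{\GL_2}^{1/2}(t_1)h_{\theta_1}^\vee$ when $t_2=t_3=1$. Now apply (F3) to the map $\Phi\mapsto[\Phi]$ and to the two actions $\Phi(mg)$ and $\Phi(g^\dagger m)$ of $\GL_2(F)$. In both, a spherical function $h$ acts by convolution with $h^\vee$. This proves (1).

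We have $\Res\varphi_0=\Phi_0$. By the Iwasawa decomposition and Lemma \ref{equiv},
$$\Res(\Omega(f)\varphi_0)=(|\eta|^{-1/2}\omega)(f_M)\Phi_0,$$
where $f_M\in\CH(M)$ has the same Satake transform as $f$. Consider a basis element $h_\theta$ of $\CH(M)$. By (F3) for $M$, formula \eqref{omega} and part (1), the restriction of $(|\eta|^{-1/2}\omega)(h_\theta)\Phi_0$ to $\SL_2(F)$ has class
$$q^{\pair{\eta,\theta}/2}[h_\tau],\qquad\tau=\Sym^{\pair{\beta_1,\theta}}\otimes\Sym^{\pair{\beta_2,\theta}}\otimes\Sym^{\pair{\beta_3,\theta}}.$$
By Lemma \ref{eta}, $q^{\pair{\eta,\theta}/2}\tr\tau(s)$ is the trace of $\tau_\theta$ at $\iota(s,\diag(q^{1/2},q^{-1/2}))$. Thus $\Lambda_0(\Omega(f)\varphi_0)=[\iota^*f]$. Finally $f\ast\varphi_0=\Omega(f^\vee)\varphi_0$, and $\iota^*(f^\vee)=\iota^*f$ because every semisimple element of $\PGL_2\times\SL_2$ is conjugate to its inverse.
\end{proof}

\begin{prop}\label{center0}
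In Models 1--6 there is a homomorphism $z\mapsto z'$ satisfying (2) and (3) of Theorem \ref{center} such that $\Lambda_0(z\varphi)=z'\Lambda_0(\varphi)$.
\end{prop}

\begin{proof}
By Lemma \ref{equiv} we have $\Res\circ\,z=\bar z\circ\Res$, where $\bar z$ is the action on $|\eta|^{-1/2}\omega$ of the Harish-Chandra image of $z$ in $\FZ(M)$.

Let $F$ be archimedean. The center of the Lie algebra of $M$ kills $\omega$. The Casimir operators of the second and third $\SL_2$ agree on $\omega$ by \eqref{omega}. The isomorphism class of $\omega$ is invariant under permutations of the three factors, so the Casimir operators of the first factor agree with them too. Thus $\bar z$ is the action of an element $z'$ of the center of the third factor. Lemma \ref{eta} gives the stated description of $z'$.

Let $F$ be non-archimedean. By \eqref{omega}, restriction identifies $C_c^\infty(\SL_2(F))$ with the coinvariants of $\omega$ for the elements $(n(x),1,1)$ and the character $\psi(-x)$. So $\bar z$ induces an endomorphism of $C_c^\infty(\SL_2(F))$ commuting with left and right translations. By (F4) this is an element $z'\in\FZ(\SL_2)$.

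It remains to check (3). Let $\omega'$ be the largest quotient of $\omega$ on which every $\bar z$ acts by $z'(\sigma_0)$, and on which the $\GL_2(F)$-invariant part of the center of the third $\SL_2$ acts as it does on $\sigma_0$. It is nonzero, because it maps onto the quotient $\sigma_0^\vee\otimes\sigma_0$ of $C_c^\infty(\SL_2(F))$. Take an irreducible subquotient $\pi$ of $\omega'$, and embed it in an irreducible representation $\sigma_1\otimes\sigma_2\otimes\sigma_3$ of $\GL_2(F)^3$. The cuspidal support of $\sigma_3$ is a twist of that of $\sigma$. After twisting all three factors by one character, we have $\sigma_3\cong\sigma$.

By Frobenius reciprocity, $\sigma_1\otimes\sigma_2\otimes\sigma_3$ is a subquotient of the compact induction of $\omega$ to $\GL_2(F)^3$. As a representation of the last two factors, this induction is $C_c^\infty(\Mat_2(F)\times F^\times)$ with the action $\Phi(g_2^\dagger mg_3,c\det(g_2g_3))$. An element of $\FZ(\GL_2)$ is a distribution invariant under conjugation and under $\dagger$. Its two actions therefore agree at invertible $m$, hence everywhere. So $\sigma_2$ has the cuspidal support of $\sigma$, which gives $\sigma_2\cong\sigma$. By symmetry $\sigma_1\cong\sigma$. Thus $\pi\subset\sigma^{\otimes3}$, and $z$ acts on $\mathrm{Ind}_P^{\hG}(\pi\otimes|\eta|^{-1/2})$ by $z'(\sigma_0)$.
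\end{proof}

\section{The relative trace formula for Models 1--4}

\subsection{The relative trace formula}
Here $\CP$ is the integral over $[N]$ against $\bn(X)\mapsto\psi(\tr X)$. The local orbital integrals are
$$I(a,\varphi)=\int_\CJ\varphi(a,A)\,\psi\Big(\frac{\tr A-N_\CJ(A)}a\Big)dA,\qquad I^\pm(\varphi)=\varphi(0,\pm1).$$
By \cite{MR} and \cite[\S4.1]{MWZ}, the global distribution unfolds to
\begin{equation}\label{unfold}
I(\varphi)=\prod_vI^+(\varphi_v)+\prod_vI^-(\varphi_v)+\sum_{a\in k^\times}\prod_vI(a,\varphi_v).
\end{equation}

\begin{defn}\label{def14}
Put $\Lambda(\varphi)(a)=|a|^{-d-2}I(a,\varphi)$ and $\Lambda(\varphi)(\pm)=I^\pm(\varphi)$. We say that $\varphi$ matches $f'\in\CS(\SL_2(F))$ if $\Lambda(\varphi)=[f']$.
\end{defn}

Since $d+2=(\dim\CJ+1)/2$, this is the matching of \cite[Conjecture 4.2]{MWZ}. Theorem \ref{main}(3) follows from \eqref{unfold} and the product formula.

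\subsection{The proof of the fundamental lemma and smooth transfer}
In view of Propositions \ref{unram} and \ref{center0}, the remaining assertions for these models follow from the next theorem.

\begin{thm}\label{thm14}
\begin{enumerate}
\item The image of $\Lambda$ is $\CK$.
\item In the unramified case, $\Lambda(\varphi)=\Lambda_0(\varphi)$ for every $\varphi$ fixed by $\hG(\CO)$.
\item We have $\Lambda(z\varphi)=z'\Lambda(\varphi)$ for all $z\in\FZ(\hG)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that at each relevant element
\begin{equation}\label{integral}
\Lambda(\varphi)=\int_{\CJ_-}\Lambda_0(\Omega(\bn(X))\varphi)\,dX,
\end{equation}
and that the integrand is a Schwartz function of $X$ depending continuously on $\varphi$. At $a\in F^\times$ this follows from \eqref{Naction}, \eqref{L0} and the substitution $X\mapsto a^{-1}X$. At $\pm$ the integrand is
$$\int_{\CJ_+}\varphi(0,\pm1+B)\,\psi(-dN_{\pm1+B}(X))\,dB.$$
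For a root $\gamma$ of $\CJ_-$, the polynomial $dN_{\pm1+B}(X_\gamma)$ is $\pm B_{\gamma^*}$ plus a polynomial in the coordinates of smaller $\mu$-weight. So $B\mapsto dN_{\pm1+B}|_{\CJ_-}$ is a triangular polynomial isomorphism from $\CJ_+$ to the dual of $\CJ_-$. It fixes $0$ and has Jacobian $\pm1$. The integrand is therefore the Fourier transform of a Schwartz function, and its integral is $\varphi(0,\pm1)$.

Order the roots $\gamma_1,\dots,\gamma_d$ of $\CJ_-$ so that $0>\pair{\gamma_1,\mu}>\dots>\pair{\gamma_d,\mu}$. For each $j$ choose $i$ such that $\beta_i-\gamma_j$ is a root, and let $u_j(s)\in L\cap U$ be its root subgroup. Let $X=\sum_{l\le j}t_lX_{\gamma_l}$. By the ordering, $u_j(s)^{-1}X-X$ lies in $F^3\oplus\CJ_+$. With a suitable sign in the parametrization of $u_j$, its trace is $-st_j$. Since $\bn(X)u_j(s)=u_j(s)\bn(u_j(s)^{-1}X)$, equation \eqref{whit} gives
\begin{equation}\label{commute}
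\Lambda_0(\Omega(\bn(X)u_j(s))\varphi)=\psi(st_j)\,\Lambda_0(\Omega(\bn(X))\varphi).
\end{equation}

Let $\Lambda_j$ be the integral \eqref{integral} taken over the span of $X_{\gamma_1},\dots,X_{\gamma_j}$, so that $\Lambda_d=\Lambda$. For $h\in\CS(F)$ put $\hat h(t)=\int h(s)\psi(st)\,ds$. Integrating \eqref{commute} gives
\begin{equation}\label{exchange}
\Lambda_j\Big(\int_Fh(s)\Omega(u_j(s))\varphi\,ds\Big)=\Lambda_{j-1}\Big(\int_F\hat h(t)\Omega(\bn(tX_{\gamma_j}))\varphi\,dt\Big).
\end{equation}
By (F1), the arguments on each side span $\CS(Y)$. So $\Lambda_j$ and $\Lambda_{j-1}$ have the same image. Since $\Lambda_0$ has image $\CK$, we get (1). Taking for $h$ the characteristic function of $\CO$ gives (2).

For (3) we apply Proposition \ref{center0} under the integral \eqref{integral}. We must then move $z'$ outside the integral. If $F$ is archimedean, it is enough by (1) to do so on $F^\times$, and there it is differentiation under the integral sign.

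If $F$ is non-archimedean, we claim that the locally constant $\CK$-valued integrand has compact support. Indeed $u_j(s)$ fixes $\varphi$ for small $s$, so \eqref{commute} bounds $t_j$ on the support inside the span of $X_{\gamma_1},\dots,X_{\gamma_j}$. For bounded $t_j$ the vectors $\Omega(\bn(t_jX_{\gamma_j}))\varphi$ form a finite set, and the claim follows by induction on $j$. Hence \eqref{integral} is a finite sum.
\end{proof}

\section{The relative trace formula for Models 5 and 6}

\subsection{The relative trace formula}
We keep the notation of \S\ref{sec emb}. The symbols $I(a,\cdot)$, $I^\pm$ and $\Lambda$ refer to the ambient Model 3 or Model 2.

Let $N^\flat$ be the group generated by the $l'(y)$, the $\bn(X)$ with $X\in\CJ^\circ$, and the $b(se_1)$. Let $\xi^\flat$ be its character with values $1$, $\psi(\tr X)$ and $\psi(s)$ on these generators. The Fourier--Jacobi period of \cite[\S5.1]{MWZ} is taken over the group $N^\flat b(E)$. The Heisenberg representation occurring in it is induced from $\xi^\flat$. We realize it on functions $\phi\in\CS(E)$ by restriction to $b(E)$, and we write
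$$\phi(t)=\int_{Y'}\varphi'(y)\psi(y(t))\,dy,\qquad Y'=E^*,\quad\varphi'\in\CS(Y').$$
Unfolding the theta series of this representation gives
\begin{equation}\label{FJ}
I(\varphi\otimes\varphi')=\int_{E(\BA)}\phi(t)\int_{[N^\flat]}\Theta^\varphi(ub(t))\,\xi^\flat(u)\,du\,dt.
\end{equation}
Put $\varphi'\star\varphi=\int_{Y'}\varphi'(y)\Omega(l'(y))\varphi\,dy$. By \eqref{traces} we have
\begin{equation}\label{star}
I(a,\varphi'\star\varphi)=\int_\CJ\varphi(a,A)\,\phi(A'/a)\,\psi\Big(\frac{\tr A-N_\CJ(A)}a\Big)dA.
\end{equation}

\begin{prop}\label{unfold56}
The distribution $I(\varphi\otimes\varphi')$ equals the right side of \eqref{unfold} for the vector $\varphi'\star\varphi$.
\end{prop}

\begin{proof}
We compute the inner integral of \eqref{FJ} at $t=0$. Consider first the terms $(a,A)$ of the theta series with $a\neq0$. By \eqref{Naction}, the orbits of $N^\flat$ are the sets with fixed $a$ and $A'$. For each $y$, the stabilizer of $(a,A'\wedge e_*)$ contains an element $l'(y)b(se_1)\bn(X)$ with $s=y(A')/a$ and $X\in e_1\wedge E$. On it $\xi^\flat$ equals $\psi(y(A')/a)$. So only $A'=0$ contributes.

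For a term $(0,A)$, integration over $\bn(\CJ^\circ)$ forces $dN_A=\tr$ on $\CJ^\circ$. If $r=5$, this says
$$A^\circ\wedge(xe_1+A')=1_E\wedge e_1.$$
If $r=3$ and $A^\circ=(A_1,c)$, it says
$$c(xe_1+A')=e_1,\qquad A_1\wedge(xe_1+A')=e_1\wedge e_2\wedge e_3.$$
In both cases the solutions are the $A\in xe_1\wedge e_*+x^{-1}1_E+e_1\wedge E$ with $x\neq0$. At such a point $b(se_1)$ acts by $\psi(-sx^{-2})$, so $x=\pm1$. The group $l'(E^*)$ acts simply transitively on each of the sets $\pm1+e_1\wedge E$. Hence the inner integral is the following sum of adelic integrals:
$$\sum_{a\in k^\times}\int_{A'=0}\varphi(a,A)\,\psi\Big(\frac{\tr A-N_\CJ(A)}a\Big)dA+\sum_\pm\int_{E^*}\varphi(0,\pm l'(y)^{-1}1)\,dy.$$

Each term is invariant under $l(t)$ for $t\in E(\BA)$. So we may replace $b(t)$ by $\bn(t\wedge e_*)$ in \eqref{FJ}. This element moves the domain of the first integral to $A'=at$. It multiplies the second integrand by $\psi(-y(t))$, because
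$$dN_{\pm l'(y)^{-1}1}(t\wedge e_*)=\tr\big(l'(y)(t\wedge e_*)\big)=y(t).$$
Integrating against $\phi(t)$, we obtain \eqref{star} and $(\varphi'\star\varphi)(0,\pm1)$.
\end{proof}

\begin{defn}\label{def56}
The test vector $\sum_i\varphi_i\otimes\varphi'_i$ matches $f'$ if $\sum_i\Lambda(\varphi'_i\star\varphi_i)=[f']$.
\end{defn}

\begin{rmk}\label{rmk56}
The regular orbital integral of \cite[Proposition 5.2]{MWZ} is \eqref{star} with $\phi(t)$ replaced by $\psi(-\pair{t,t}/2)\phi(-t)$, for the quadratic form $\pair{t,t}$ used there. This amounts to an automorphism of $\CS(Y')$, which fixes the unit vector in odd residue characteristic. The factor $|4|$ in \cite{MWZ} is the Gauss integral of that quadratic character, and it does not occur in our coordinates.
\end{rmk}

\subsection{The proof of the fundamental lemma and smooth transfer}
Theorem \ref{main}(3) follows from Proposition \ref{unfold56}. By (F1) the vectors $\varphi'\star\varphi$ span $\CS(Y)$, so Theorem \ref{main}(1) follows from Theorem \ref{thm14}(1). For the other assertions we need the center of the smaller group.

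\begin{thm}\label{thm56}
For the group $\hG$ of Model 5 or 6 and $z\in\FZ(\hG)$, we have $\Lambda(z\varphi)=z'\Lambda(\varphi)$.
\end{thm}

\begin{proof}
Decompose $E=E_+\oplus E_-$ by the sign of $\mu$. Then $\CJ_-=\CJ_-^\circ\oplus(E_-\wedge e_*)$ with $\CJ_-^\circ\subset\CJ^\circ$. Let $\Lambda^\circ$ be the integral \eqref{integral} taken over $\CJ_-^\circ$. Up to a power of $|a|$, the value $\Lambda^\circ(\varphi)(a)$ is the integral defining $I(a,\varphi)$, taken over the subspace $\{A:A'\in E_+\}$.

For $t\in E_-$, use \eqref{traces} to choose $y_t\in E^*$ such that $l'(y_t)l(t)$ preserves $\tr$. This element also preserves $A'$ and $N_\CJ$, so it fixes the functional $\Lambda^\circ(\cdot)(a)$. Hence on $F^\times$
$$\Lambda(\varphi)=\int_{E_-}\Lambda^\circ\big(\Omega(\bn(t\wedge e_*))\varphi\big)\,dt=\int_{E_-}\Lambda^\circ\big(\Omega(l'(y_t)b(t))\varphi\big)\,dt.$$
Now $l'(y_t)b(t)$ and $\bn(\CJ_-^\circ)$ lie in $\hG$, so they commute with $z$. We apply Proposition \ref{center0} and move $z'$ through the two integrals, as in the proof of Theorem \ref{thm14}(3). In the non-archimedean case both integrals are again finite sums in $\CK$, by the support property proved there.
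\end{proof}

Since $z$ commutes with $\varphi\mapsto\varphi'\star\varphi$, Theorem \ref{center} follows.

For the fundamental lemma, let $f\in\CH(\hG)$. By (F4) there is $z\in\FZ(\hG)$ with $f\ast\varphi_0=z\varphi_0$ in $\CS(Y)$. This vector is unchanged by $\varphi'\star$ when $\varphi'$ is the characteristic function of $Y'(\CO)$. The vector $\varphi_0$ is spherical for the ambient group, so Theorem \ref{thm14}(2) applies to it. Therefore
$$\Lambda(z\varphi_0)=z'\Lambda(\varphi_0)=z'\Lambda_0(\varphi_0)=\Lambda_0(z\varphi_0)=[\iota^*f]$$
by Theorem \ref{thm56} and Propositions \ref{center0} and \ref{unram}. This proves Theorem \ref{main}(2).

\section{The relative trace formula for Models 7 and 8}

When two alternatives are given in this section, the first is for Model 7 and the second is for Model 8.

\subsection{The embedding}
Let $\bG=\SL_6/\mu_3$ or $\Spin_{12}$, and apply Sections 2 and 3 to this group. Let $\wt\bG=\GL_6/\mu_3$ or $\GSpin_{12}$. It acts on $V$ with a similitude character $\nu$, whose kernel is $\bG$. It contains a central $Z=\GL_1$ acting by scalars. We extend $\chi$ to the stabilizer of $V_{>0}$ in $\wt\bG(F)$ as a positive character trivial on $Z$.

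Let $W$ be the standard space, with basis $\ep_1,\dots,\ep_6$ or with hyperbolic basis $\ep_{\pm1},\dots,\ep_{\pm6}$. The $\beta_i$ are simple roots for $U_0$. We can therefore number them and choose the basis so that $U_0$ is upper triangular and
$$\beta_i=\ep_{2i-1}-\ep_{2i},\qquad\xi(u)=\psi(u_{12}+u_{34}+u_{56}).$$
The weights of $V$ are the $\frac12(\pm1,\dots,\pm1)$ with three, or with an odd number of, plus signs. In Model 8 the $\SL_2$ of $\beta_4=\ep_5+\ep_6$ lies in $P^+$ and acts trivially on $V_0$.

Put
$$v_1=\ep_1,\quad v_2=\ep_2+\ep_3,\quad v_3=\ep_4+\ep_5,\qquad w_1=\ep_3,\quad w_2=\ep_5.$$

In Model 7 put $v_4=\ep_6$, $W'=\pair{v_1,\dots,v_4}$ and $W''=\pair{w_1,w_2}$. Let $R'=\GL(W')$. Let $R=\GL_2$ act on $W$ by $1_{W'}\oplus\det(h)^{-1}h$. We embed $R$ in $\wt\bG$ by multiplying this transformation by the element $\det h$ of $Z$. Then $(g,h)\in R'\times R$ acts on $V$ by
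$$(\wedge^2g\otimes h)\oplus g\oplus(\det h\cdot\wedge^3g),$$
and $\nu(g,h)=\det g\det h$.

In Model 8 put $v_4=\ep_6+\ep_{-6}$ and $w_3=\ep_6-\ep_{-6}$. Let $v_{-1},v_{-2},v_{-3},w_{-1},w_{-2}$ be the basis of $\pair{\ep_{-1},\dots,\ep_{-5}}$ dual to the five vectors above. Let $W'$ be spanned by the $v$'s and $W''$ by the $w$'s. Put $R'=\GSpin(W')$ and $R=\GSpin(W'')$.

In both cases $\hG=R'R\cap\bG$, and $V$ restricts to $\hat\rho$. Let $N_{R'}$ and $N_R$ be the maximal unipotent subgroups defined by the flags $v_1,v_2,\dots$ and $w_1,w_2,\dots$. They lie in $U_0$. Since $\ep_{2i}=v_{i+1}-w_i$ for $i=1,2$, the character $\xi$ equals $\psi(x)$ on each simple root subgroup of $R'$ and $\psi(-x)$ on each simple root subgroup of $R$. So \emph{$\xi$ restricts to a generic character of $N_{R'}N_R$}, and we use it to define $\CP$.

Let $Z_R=Z\cap R$, which is $1$ or $Z$, and put
$$\wt H'=(\GL_2\times R)/\{(z,z^{-1}):z\in Z_R\}.$$
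Then $H'$ is the subgroup given by $\det(m)\nu(g)=1$. We take $\xi'(n(x),u)=\psi(x)\xi(u)$.

Finally, let $\jmath$ be the isomorphism from $\GL_2$ onto $\GL(\pair{\ep_5,v_4})$ or $\GSpin(\pair{\ep_5,v_4,\ep_{-5}})$ such that $\jmath(m)$ acts on $V_0$ as $1\otimes1\otimes m$.

\subsection{The relative trace formula}
Put $\ell(\varphi)=\Res\varphi(1)$. For $(m,g)\in H'(F)$ define
$$\Psi_\varphi(m,g)=\chi(\jmath(m))^{-1}\ell(\Omega(\jmath(m)g)\varphi).$$
By Lemma \ref{equiv}, for fixed $g$ this is a Schwartz function of $m$. For relevant $m$ put
$$I(m,g,\varphi)=J(m,\Psi_\varphi(\cdot,g)),\qquad J(m,g,f')=\int_{N_R(F)}J(m,f'(\cdot,ug))\,\xi(u)\,du.$$

\begin{defn}\label{def78}
We say that $\varphi$ matches $f'\in\CS(H'(F))$ if $I(m,g,\varphi)=J(m,g,f')$ for all $(m,g)\in H'(F)$ with $m$ relevant.
\end{defn}

\begin{prop}\label{unfold78}
For factorizable $\varphi$ we have
$$I(\varphi)=\int_{[N_R]}\ \sum_{\gamma\in(Z_RN_R)(k)\back R(k)}\ \sum_m\ \prod_vI(m,\gamma u_v,\varphi_v)\ \xi(u)\,du,$$
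where $m$ runs over the relevant elements of $\GL_2(k)$ with $\det(m)\nu(\gamma)=1$.
\end{prop}

Unfolding the kernel gives the same expression for $J(f')$, with $J(m,\gamma u_v,f'_v)$ as local factors. So the proposition implies Theorem \ref{main}(3). Unfolding the last integral, over $[N_R]$, produces the usual orbital integrals on both sides. Matching in the sense of Definition \ref{def78} makes all of them equal, regular or not.

We need some notation. Let $W^{(i)}$ be the span of the $\ep_j$ with $|j|\ge i$. In $\SL(W^{(i)})$ or $\Spin(W^{(i)})$, let $U_i$ be the unipotent radical of the stabilizer of $\ep_i$. Each $x\in W^{(i+1)}(k)$ defines a character $\psi_x$ of $[U_i]$, obtained by applying $\psi$ to the coefficient of $\ep_i$ in $ux$.

Extend $\Theta_0=\Theta^\varphi$ to $\wt\bG(k)\bG(\BA)$ by left invariance. For $i=1,2,3$ put
$$\Theta_{i-1}^x(g)=\int_{[U_{2i-1}]}\Theta_{i-1}(ug)\psi_x(u)\,du,\qquad\Theta_i=\Theta_{i-1}^{\ep_{2i}}.$$

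\begin{lem}\label{small}
For $i=1,2$ the function $\Theta_i$ is left invariant under $U_{2i}(\BA)$, and in Model 8 the function $\Theta_{i-1}^x$ vanishes unless $x$ is isotropic. Moreover
\begin{equation}\label{theta2}
\Theta_2(g)=\int_{\BA/k}\ \sum_{m\in\GL_2(k),\ \det(m)\nu(g)=1}\ell\big(\Omega(\jmath(n(x)m)g)\varphi\big)\,\psi(x)\,dx.
\end{equation}
\end{lem}

\begin{proof}
Multiplying $g$ on the left by an element of $\jmath(\GL_2(k))$ and translating $\varphi$, we reduce to computing at $g=1$. For a string $s$ of signs, let $V_s$ be the sum of the weight spaces whose signs begin with $s$. We use the Schr\"odinger model on $V_-$, and we put
$$S=V_{-+}=V_{-+++}\oplus\Mat_2\oplus V_{-+--},\qquad\Mat_2=V_{-++-}\oplus V_{-+-+}.$$
The $\mu$-positive part of $V_-$ is $V_{-+++}$. So in this model $\Res$ is integration over $V_{-+++}$ followed by restriction to $\Mat_2$.

The group $U_1$ acts by multiplication by $\psi_{\Gamma(y)}(u)^{-1}$, for an equivariant quadratic map $\Gamma:V_-\to W^{(2)}$. In Model 7 it is the vector of Pfaffians of a $5\times5$ alternating matrix. In Model 8 it is the vector attached to a half-spinor of $\Spin_{10}$. We use the classical identity $\Gamma(y)\cdot y=0$, where the product is exterior or Clifford multiplication. In Model 8 it implies that $\Gamma(y)$ is isotropic.

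The kernel of $\ep_2$ on $V_-$ is $S$. By weights, $\Gamma|_S=q_S\ep_2$ for an invariant quadratic form $q_S$, and $q_S|_{\Mat_2}=\det$ by \eqref{omega}. Hence
$$\Theta_1(1)=\sum_{y\in S(k),\ q_S(y)=1}\varphi(y).$$
Since $U_2$ acts linearly on $V_-$ and fixes $S$ pointwise, the assertions for $i=1$ follow.

The subspaces $S_\pm=V_{-+\pm}$ are isotropic and dual to each other. Through $\SL_4\to\SO(S)$ or $\Spin_8\to\SO(S)$, the group $U_3$ is the unipotent radical $\wedge^2S_+$ of the stabilizer of $S_+$. Thus $W^{(4)}\cong\wedge^2S_-$. The orbits of $U_3$ on the quadric $q_S=1$ are the fibers over the nonzero $y_-\in S_-$, with stabilizer $\wedge^2(y_-^\perp)$.

The character $\psi_x$ is trivial on this stabilizer exactly when $x\wedge y_-=0$. This forces $x$ to be decomposable, which in Model 8 means isotropic. The vector $x=\ep_4$ spans $\wedge^2V_{-+-+}$. So only the points of $V_{-+++}\oplus\Mat_2$ contribute to $\Theta_2$, and on these $q_S=\det$.

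The subgroup $U_3\cap U=S_+\wedge V_{-+++}$ acts transitively on each coset $m+V_{-+++}$ with $m\in\SL_2(k)$. Integration over this subgroup gives $\sum_{m\in\SL_2(k)}\Res\varphi(m)$. The remaining integration, over the root subgroup of $\beta_2$, gives \eqref{theta2} by Lemma \ref{equiv}. The invariance under $U_4(\BA)$ follows from \eqref{theta2} and the same lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unfold78}]
For $i=1,2,3$ we have $W^{(2i)}=W_i'\oplus W_i''$, where $W'_i$ and $W''_i$ are the intersections with $W'$ and $W''$. Accordingly $U_{2i-1}=U'_i\times U''_i$. Let $N_i^\circ\subset N_{R'}$ be the maximal unipotent subgroup of the group of $W'_i$. Put $N_i=U'_iN_i^\circ$ and
$$E_i(g)=\int_{[N_i]}\Theta_{i-1}(ug)\xi(u)\,du.$$
Then $N_1=N_{R'}$. Also $E_3=\Theta_3$; in Model 8 this uses the invariance of \eqref{theta2} under the root subgroup of $\beta_4$.

Let $i=1$ or $2$. Fourier expansion along $U_i''$ gives
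$$E_i(g)=\sum_{w\in W_i''(k)}\int_{[N_i^\circ]}\Theta_{i-1}^{v_{i+1}-w}(ug)\,\xi(u)\,du.$$

Consider the term $w=0$. The vector $v_{i+1}$ is rationally conjugate to $\ep_{2i}$ in the group of $W^{(2i)}$. By Lemma \ref{small}, $\Theta_{i-1}^{v_{i+1}}$ is therefore invariant under the unipotent radical of the stabilizer of $v_{i+1}$ in that group. This radical contains the first simple root subgroup of $N_i^\circ$, on which $\xi$ is nontrivial. So the term vanishes.

By the lemma again, the other terms come from nonzero $w$, which must be isotropic in Model 8. Such $w$ are of the form $\gamma^{-1}w_i$, where $\gamma$ lies in the subgroup $R_i(k)\subset R(k)$ that acts only on $W_i''$. The term of $\gamma^{-1}w_i$ is
$$\int_{[N_i^\circ]}\Theta_i(u\gamma g)\,\xi(u)\,du.$$
Since $v_{i+1}\equiv\ep_{2i+1}$ modulo $\ep_{2i}$, projection along $U_{2i}$ maps $N_i^\circ$ isomorphically onto $N_{i+1}$. Both $\Theta_i$ and $\xi$ are invariant under $U_{2i}(\BA)$, so this term is $E_{i+1}(\gamma g)$.

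Combining the two steps, we obtain
$$E_1(g)=\sum_{\gamma\in(Z_RN_R)(k)\back R(k)}\Theta_3(\gamma g).$$
All these sums are Fourier series of smooth functions, so they converge absolutely and locally uniformly. By \eqref{theta2} and the Bruhat decomposition of $\GL_2(k)$, we have $\Theta_3(\gamma u)=\sum_m\prod_vI(m,\gamma u_v,\varphi_v)$ for $u\in N_R(\BA)$. The factors $\chi(\jmath(m))$ disappear by the product formula. Integrating over $[N_R]$ finishes the proof.
\end{proof}

\subsection{The proof of smooth transfer}
It is convenient to work with similitudes. Let $\wt\Omega$ be the Schwartz induction of $\Omega$ from $\bG(F)$ to $\wt\bG(F)$. Evaluation at the elements $\jmath(\diag(c,1))$ identifies it with $\CS(F^\times,\CS(Y))$. Define
$$\wt\Lambda_0:\wt\Omega\to\wt\CK,\qquad\wt\Lambda_0(\wt\varphi)=\big[m\mapsto\chi(\jmath(m))^{-1}\ell(\wt\varphi(\jmath(m)))\big].$$
By Lemma \ref{equiv} and (F2), this map is onto and satisfies \eqref{whit}. It carries the action of $Z$ to translation by the center of $\GL_2$, since $\jmath(z)z^{-1}$ acts trivially on $V_0$.

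For a subgroup $A$ of $R$ containing $Z_RN_R$, let $\CW(A)$ be the Schwartz induction of $\wt\CK$ from $Z_RN_R$ to $A$, with $N_R$ acting by $\xi^{-1}$. For $g\in R(F)$ and $\wt f\in\CS(\wt H'(F))$ put
$$\CT\wt\varphi(g)=\wt\Lambda_0(\wt\Omega(g)\wt\varphi),\qquad\CT'\wt f(g)=\int_{N_R(F)}[\wt f(\cdot,ug)]\,\xi(u)\,du.$$
By (F2), $\CT'$ maps $\CS(\wt H'(F))$ onto $\CW(R)$. For $(m,g)\in H'(F)$ with $m$ relevant, we have
\begin{equation}\label{restrict}
\CT\wt\varphi(g)(m)=I(m,g,\wt\varphi(1)),\qquad\CT'\wt f(g)(m)=J(m,g,\wt f|_{H'}).
\end{equation}
The maps $\wt\varphi\mapsto\wt\varphi(1)$ and $\wt f\mapsto\wt f|_{H'}$ are onto. So Theorem \ref{main}(1) follows from the next result.

\begin{thm}
The image of $\CT$ is $\CW(R)$.
\end{thm}

\begin{proof}
Let $t$ lie in the diagonal torus of $R(F)$, with $tw_i=t_iw_i$ for $i=1,2$. Consider three one-parameter subgroups $x_0,x_1,x_2$ of $U_0$:
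\begin{itemize}
\item $x_0(s)\in U''_1$ sends $w_1$ to $w_1+sv_1$ and fixes the other basis vectors of $W''$;
\item $x_1(s)\in N_R$ is the root element sending $w_2$ to $w_2+sw_1$;
\item $x_2(s)=\bn(sX_{\beta_3})$, which sends $\ep_6$ to $\ep_6+sw_2$.
\end{itemize}
In Model 8 we replace $x_2$ by the short simple root subgroup of $R$. Conjugation by $t$ scales the three parameters by $c_0=t_1^{-1}$, $c_1=t_1/t_2$ and $c_2=t_2$. Also $\xi(x_i(s))=\psi(\pm s)$. Therefore
\begin{equation}\label{decay}
\CT(\wt\Omega(x_i(s))\wt\varphi)(t)=\psi(\mp c_is)\,\CT\wt\varphi(t).
\end{equation}

If $F$ is non-archimedean, this bounds each $|c_i|$ on the support of $\CT\wt\varphi$. Since $c_0c_1c_2=1$, the support in $t$ is compact modulo $Z_R$.

Let $F$ be archimedean. For each continuous seminorm $p$ on $\wt\CK$, there are $e>0$ and a continuous seminorm $p'$ such that $p(\CT\wt\varphi(t))\le\|t\|^ep'(\wt\varphi)$. By differentiating \eqref{decay}, we can multiply the left side by any monomial in the $|c_i|$, changing $p'$ but not $e$. These monomials include all $|t_1|^a|t_2|^b$ with $a,b\in\BZ$. So $\CT\wt\varphi$ decreases rapidly on a complement of $Z_R$ in the torus.

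We apply this to the translates of $\wt\varphi$ by a maximal compact subgroup and, in the archimedean case, to its derivatives. The Iwasawa decomposition then gives $\CT\wt\varphi\in\CW(R)$.

For surjectivity we use a Kirillov model argument. Call $A$ \emph{good} if every element of $\CW(A)$ is the restriction of some $\CT\wt\varphi$. The group $Z_RN_R$ is good because $\wt\Lambda_0$ is onto. Let $A_1$ be the stabilizer of $w_1$ in $R$, and let $B_1$ be its unipotent radical. We consider in turn the triples
$$(A',A,B)=(Z_RN_R,\,A_1,\,B_1),\qquad(A',A,B)=(A_1,\,R,\,U''_1).$$
In both, $B\subset U_0$ is a vector group normalized by $A$, and $A'$ is the stabilizer of $\xi|_B$ in $A$. We show that $A$ is good if $A'$ is.

Put $\xi^g(u)=\xi(gug^{-1})$. The map $g\mapsto\xi^g$ identifies $A'\back A$ with a locally closed subvariety $X$ of the dual $B^*$. It consists of the nonzero vectors, or of the nonzero isotropic vectors, and $A\to X$ has Zariski local sections.

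Let $w\in\CW(A)$. By (F2) we may assume that $w$ is the extension by zero of a Schwartz section over an open set $X^0$ with a section $s:X^0\to A$. Then $x\mapsto w(\,\cdot\,s(x))|_{A'}$ belongs to $\CS(X^0,\CW(A'))$.

The vectors $\wt\varphi$ with $\CT\wt\varphi|_{A'}\in\CW(A')$ form a space that maps onto $\CW(A')$. In the archimedean case it is a Fr\'echet space for the graph topology. By (F2) we can lift our function to some $\phi_1\in\CS(X^0,\wt\Omega)$. Put $\phi(x)=\wt\Omega(s(x))^{-1}\phi_1(x)$. Extend $\phi$ by zero to the closure of $X$, and then to an element of $\CS(B^*,\wt\Omega)$. By construction
$$\CT(\phi(\xi^g))(g)=w(g),\qquad g\in A(F).$$

Write $\phi(\zeta)=\int_B\hat\phi(u)\zeta(u)^{-1}du$, and put $\wt\varphi=\int_B\wt\Omega(u)\hat\phi(u)\,du$. By \eqref{whit},
$$\CT\wt\varphi(g)=\int_B\xi^g(u)^{-1}\,\CT(\hat\phi(u))(g)\,du=\CT(\phi(\xi^g))(g)=w(g).$$
So $A$ is good. Hence $A_1$, and then $R$, is good.
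\end{proof}

\subsection{The proof of the fundamental lemma}
The dual group of $R'R$ is $\GL_4\times\GL_2$ or $G(\Sp_6\times\Sp_4)$. That of $\wt H'$ is $\GL_2\times\GL_2$ or $G(\SL_2\times\Sp_4)$. Here $G(\cdot)$ denotes pairs of similitudes with equal factors. The map $(s,s')\mapsto(s\oplus s',s')$ defines $\iota^*:\CH(R'R)\to\CH(\wt H')$. Let $C$, which is $\GL_2$ or $\Sp_4$, be the subgroup of elements $(1,s')$. If $\tau$ is a representation of either dual group, the invariants $\tau^C$ form a representation of $\GL_2(\BC)$, through $s$.

Let $\wt\varphi_0\in\wt\Omega$ be the spherical vector supported on $|\nu|=1$ with $\wt\varphi_0(1)=\varphi_0$. The integral torus and root elements of $R'R$ lie in $\wt\bG(\CO)$, also in residue characteristic $2$. So $\wt\varphi_0$ is spherical for $R'R$.

\begin{thm}\label{FL78}
For all $h\in\CH(R'R)$ we have $\CT(\wt\Omega(h)\wt\varphi_0)=\CT'((\iota^*h)^\vee)$.
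\end{thm}

The algebras $\CH(\hG)$ and $\CH(H')$ are the parts of these Hecke algebras supported on $|\nu|=1$ and on $|\det(m)\nu(g)|=1$. For $h=f^\vee$ with $f\in\CH(\hG)$, we have $(\wt\Omega(h)\wt\varphi_0)(1)=f\ast\varphi_0$. So Theorem \ref{FL78} and \eqref{restrict} give Theorem \ref{main}(2).

\begin{proof}
Both sides are spherical Whittaker functions on $R(F)$, and both depend $\CH(R)$-linearly on $h$. By (F3) for $R$, it suffices to compare their values at $1$ for all $h$.

On the right side we have
\begin{equation}\label{right}
\CT'(h_\tau^\vee)(1)=[h^\vee_{\tau^C}].
\end{equation}
To see this, let $\tau=\tau'\otimes\tau_\kappa$ be irreducible, with $\tau'$ a representation of $\GL_2(\BC)$ and $\kappa$ a cocharacter of $R$. By (F3), the left side of \eqref{right} is $\delta_R^{-1/2}(\varpi^\kappa)\CT'(h_{\tau'}^\vee)(\varpi^\kappa)$. The function $h^\vee_{\tau'}$ is supported on $\GL_2(F)R(\CO)$. So this value vanishes unless $\varpi^\kappa\in Z_R$, that is, unless $C$ acts trivially. In that case we may take $\kappa=0$, and \eqref{right} is clear.

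By (F3) for $R'R$, it remains to prove that
\begin{equation}\label{left}
\wt\Lambda_0(\wt\Omega(\varpi^\theta)\wt\varphi_0)=\delta_{R'R}^{1/2}(\varpi^\theta)\,[h^\vee_{\tau_\theta^C}]
\end{equation}
for every dominant cocharacter $\theta$ of $R'R$. Let $\varpi^\theta$ act on $v_i$ by $\varpi^{\lambda_i}$ and on $w_i$ by $\varpi^{\kappa_i}$. In Model 8 we have $\lambda_4=0$.

Apply the Iwasawa decomposition in the two planes $\pair{\ep_{2i},\ep_{2i+1}}=\pair{v_{i+1},w_i}$. Both $v_{i+1}$ and $w_i$ have $\ep_{2i+1}$-coordinate $1$. We obtain $\varpi^\theta\in u\,\varpi^\rho\,\wt\bG(\CO)$, where $u\in U_0(F)$ and $\xi(u)=1$. The diagonal element $\varpi^\rho$ has the same similitude as $\varpi^\theta$, and its exponents on $\ep_1,\dots,\ep_6$ are
\begin{equation}\label{rho}
\rho=\big(\lambda_1,\ \max(\lambda_2,\kappa_1),\ \min(\lambda_2,\kappa_1),\ \max(\lambda_3,\kappa_2),\ \min(\lambda_3,\kappa_2),\ \lambda_4\big).
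\end{equation}
Let $\varpi^\rho$ act on $V_0$ as $t_1\otimes t_2\otimes t_3$. By Lemma \ref{equiv} and Proposition \ref{unram}(1), the left side of \eqref{left} is
$$\chi(\varpi^\rho)[\Phi_t]=(\chi\delta_M^{1/2})(\varpi^\rho)\,[h_\tau^\vee].$$
Here $\tau$ is the representation of $\GL_2(\BC)$ with central character $z^{\pair{\nu,\theta}}$ whose restriction to $\SL_2$ is
\begin{equation}\label{triple}
\Sym^{\rho_1-\rho_2}\otimes\Sym^{\rho_3-\rho_4}\otimes\Sym^{\rho_5-\rho_6}.
\end{equation}
A negative symmetric power is understood to be $0$.

Half the sum of the weights of $V_{>0}$ is $(1,1,0,0,-1,-1)$ or $(2,2,1,1,0,0)$. Adding $\beta/2$ gives
$$\tfrac12(3,1,1,-1,-1,-3)\qquad\text{or}\qquad\tfrac12(5,3,3,1,1,-1).$$
The pairing of this vector with \eqref{rho} is
$$\tfrac12(3\lambda_1+\lambda_2-\lambda_3-3\lambda_4+\kappa_1-\kappa_2)\qquad\text{or}\qquad\tfrac12(5\lambda_1+3\lambda_2+\lambda_3+3\kappa_1+\kappa_2).$$
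Hence $(\chi\delta_M^{1/2})(\varpi^\rho)=\delta_{R'R}^{1/2}(\varpi^\theta)$.

Finally we show that $\tau\cong\tau_\theta^C$. The central characters agree. As an $\SL_2$-module, $\tau_\theta^C$ is $\Hom_C(\tau_\kappa,\tau_\lambda)$. In Model 7 this holds because $R$ acts on $W''$ by $\det(h)^{-1}h$, so that the $R$-component of $\theta$ is $(-\kappa_2,-\kappa_1)$. In Model 8 it holds because representations of $\Sp_4$ are self-dual.

In Model 7 we branch from $\GL_4$ to $\GL_2$ through $\GL_3$. The intermediate weights $(y_1,y_2,y_3)$ must interlace both $\lambda$ and $\kappa$, which means $\rho_{2i}\le y_i\le\rho_{2i-1}$. On the corresponding line, $\diag(s,s^{-1})$ acts by $\prod_is^{2y_i-\rho_{2i-1}-\rho_{2i}}$. The sum over $y$ is the character of \eqref{triple}.

In Model 8 we use the theorem of \cite{WY}. It states that $\Hom_{\Sp_4}(\tau_\kappa,\tau_\lambda)$ vanishes unless $\lambda_1\ge\kappa_1\ge\lambda_3$ and $\lambda_2\ge\kappa_2$. When these hold, it is the $\SL_2$-module $\bigotimes_{i=1}^3\Sym^{a_i-b_i}$, where $(a_1,b_1,a_2,b_2,a_3,b_3)$ is the non-increasing rearrangement of $(\lambda_1,\lambda_2,\lambda_3,\kappa_1,\kappa_2,0)$. The inequalities say exactly that the three exponents in \eqref{triple} are non-negative, and the rearrangement is then \eqref{rho}.

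This proves \eqref{left}, and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
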